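\documentclass{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\HH{{\mathcal H}}
\def\LL{{\mathcal L}}
\def\tL{\widetilde L}

\begin{document}
\title[An energy proof of Dolgopyat's bound]
{An energy proof of Dolgopyat's bound for interval maps with countably many branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Baladi--Vall\'ee bound on the transfer operators
of suspended expanding interval maps, by showing that a fixed iterate contracts
a weighted Sobolev norm, uniformly in the frequency.
\end{abstract}

\maketitle

\section{Statement of results}

Consider finitely or countably many disjoint open subintervals of $I=[0,1]$
whose union has full Lebesgue measure. On each of them, the map $T:I\to I$ is
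$C^2$ and extends to a homeomorphism from the closure onto $I$, and the roof
function $r$ is $C^1$, with $\inf_I r>0$. Denote by $\HH_n$ the set of inverse
branches of $T^n$, put $\HH=\HH_1$, and set
$$
R_h=\sum_{j=0}^{n-1}r\circ T^j\circ h\qquad (h\in\HH_n)\,.
$$
(The functions $h'$ and $R_h$ are extended to the endpoints of $I$ by
continuity.) The standing assumptions are those of Baladi and Vall\'ee
\cite{BV}: for some $C_0,K\ge1$, $\rho\in(0,1)$ and $\sigma_0<0$,
\begin{align}
&|h'|\le C_0\rho^n &&(h\in\HH_n,\ n\ge1)\,,\label{exp}\\
&|h''|\le K|h'|\,,\quad |R_h'|\le K &&(h\in\HH)\,,\label{dist}\\
&\textstyle\sum_{h\in\HH}\sup\bigl(e^{-\sigma R_h}|h'|\bigr)<\infty
&&(\sigma>\sigma_0)\,.\label{tail}
\end{align}
For $s=\sigma+it$ with $\sigma>\sigma_0$, the transfer operator is
$$
L_sf=\sum_{h\in\HH}e^{-sR_h}\,|h'|\;f\circ h\,.
$$

The uniform nonintegrability condition {\it UNI} requires constants $D>0$ and
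$n_0\ge1$ with the following property: each $\HH_n$ with $n\ge n_0$ contains
two branches $h$, $k$ such that $\inf|R_h'-R_k'|\ge D$.

We let $L_s$ act on complex-valued Lipschitz functions, normed by
$$
\|f\|_{1,t}=\|f\|_\infty+\frac{\|f'\|_\infty}{|t|}\,.
$$
On $C^1(I)$ this is the norm used in \cite{BV}, so the bounds below hold in
particular for the action on $C^1(I)$.

\begin{theorem}\label{T1}
Assume \eqref{exp}--\eqref{tail} and {\it UNI}. There exist $A\ge n_0$,
$\gamma<1$ and $\sigma_1>0$ such that
$$
\|L_s^n\|_{1,t}\le\gamma^n\qquad\text{whenever}\quad
|\sigma|\le\sigma_1\,,\quad |t|\ge2\,,\quad n\ge A\log|t|\,.
$$
\end{theorem}

For $|t|\ge\max(2\pi/D,4)$ this is \cite[Theorem 1.1]{BV}, and the case of
finitely many branches goes back to Dolgopyat \cite{Do}. Our contribution is
the proof. The arguments of \cite{Do,BV}, and their extensions in
\cite{AGY,AM}, dominate the iterates of $f$ by positive functions in an
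invariant cone. These majorants are damped at each step by cutoffs adapted to
$f$ at scale $1/|t|$, and a doubling (Federer) property turns the damping into
decay in $\LL^2$. Another line of work \cite{BV2,Ts,BE,CF}, under different
hypotheses, first bounds the total weight of the branches which are not
transversal, and then estimates oscillatory integrals for the others. The
proof below needs neither construction. It also needs no spectral information
on $L_\sigma$, apart from an invariant density for $L_0$, and it treats all
functions $f$ and all $|t|\ge2$ in the same way.

The closest earlier argument is that of Dyatlov and Jin
\cite[\S\S1.2, 2.3]{DJ} for the fractal uncertainty principle. They replace
Dolgopyat's cutoffs by the strict convexity of Hilbert space, and they obtain a
gain by comparing two terms at two points. Both ideas reappear in
Lemma~\ref{gain}. Their induction runs over trees of intervals carrying local
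$C^1$ norms, whereas we iterate one global quadratic form. Sobolev spaces have
been used for twisted transfer operators in \cite{Ts,Fa,CF}, and combining a
norm and the norm of a derivative with well chosen weights is a familiar device
in hypocoercivity \cite{Vi}.

As in \cite{BV}, the theorem yields a resolvent estimate:

\begin{corollary}\label{C2}
Let $\alpha\in(0,1)$. If $|t|$ is large enough and $|\sigma|$ is small enough,
depending on $\alpha$, then $\|(\mathrm{Id}-L_s)^{-1}\|_{1,t}\le|t|^\alpha$.
\end{corollary}

For the passage from such bounds to exponential decay of correlations for the
suspension semi-flow, to which we add nothing, see \cite{BV} and
\cite[\S7]{AGY}.

\section{Proof of Theorem \ref{T1}}

After normalisation, $g=L_{it}^nf$ is an average of the functions
$e^{-itR_h}f\circ h$, and the $\LL^2$ norm lost in passing from $f$ to $g$ is
measured by their variance. If the loss is small, then $e^{itR_h}g$ and
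$e^{itR_k}g$ are close to $f\circ h$ and $f\circ k$, which vary slowly because
$h$ and $k$ contract. By {\it UNI}, however, the ratio $e^{it(R_h-R_k)}$ turns
by a definite angle over a distance of order $1/|t|$. This forces $g$ to be
small. Lemma~\ref{gain} makes this precise, and adding it to a Lasota--Yorke
inequality gives a strict contraction.

\begin{remark}
We use translations of $I$, and hence the fact that the invariant measure is
comparable to Lebesgue measure. No claim is made about other Gibbs states.
\end{remark}

\medskip
{\bf Preliminary steps}
\smallskip

Write $h\in\HH_n$ as $h_n\circ\dots\circ h_1$ with $h_j\in\HH$. Then $\log|h'|$
and $R_h$ are the sums over $j$ of $\log|h_j'|$ and $R_{h_j}$, respectively,
composed with $h_{j-1}\circ\dots\circ h_1$. By \eqref{exp} and \eqref{dist},
both are Lipschitz with constant $\bar K=KC_0/(1-\rho)$.

It follows that each $u=L_0^n1=\sum_{h\in\HH_n}|h'|$ satisfies
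$u(x)\le e^{\bar K|x-y|}u(y)$ and $\int_Iu\,dx=1$. So do the means
$\frac1n\sum_{j<n}L_0^j1$. By Arzel\`a--Ascoli these have a uniform limit point
$f_0$. Then $L_0f_0=f_0$, the function $\log f_0$ is $\bar K$-Lipschitz, and
$d\nu_0=f_0\,dx$ is a probability measure. We normalise by $f_0$ for every $s$,
setting $\tL_sf=L_s(f_0f)/f_0$. Thus
$$
\tL_s^nf=\sum_{h\in\HH_n}p_h\,e^{-sR_h}f\circ h\,,\qquad
p_h=\frac{|h'|\;f_0\circ h}{f_0}\,.
$$
With $B=(2+C_0)\bar K\ge1$ we have, for all $n$ and all $h\in\HH_n$,
\begin{equation}\label{B}
e^{-B}\le f_0\le e^B\,,\qquad |p_h'|\le Bp_h\,,\qquad |R_h'|\le B\,.
\end{equation}
The identity $L_0f_0=f_0$ and a change of variables give
\begin{equation}\label{inv}
\sum_{h\in\HH_n}p_h=1\,,\qquad
\int\sum_{h\in\HH_n}p_h\;u\circ h\,d\nu_0=\int u\,d\nu_0\,.
\end{equation}

From now on $f$ is Lipschitz, $|t|\ge2$ and $|\sigma|<\min(1,|\sigma_0|/2)$.
We write $\|\cdot\|_q$ for the norm of $\LL^q(\nu_0)$, and
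$$
\partial f=f'/|t|\,,\qquad
\kappa=\kappa(\sigma)
=1+\sup_I\Bigl(\sum_{h\in\HH}p_h\,(e^{-\sigma R_h}-1)^2\Bigr)^{1/2}.
$$
Each $R_h$ is bounded and $(e^{-\sigma R_h}-1)^2\le e^{2|\sigma|R_h}$. Hence
\eqref{tail} and dominated convergence show that $\kappa$ is finite and that
$\kappa\to1$ as $\sigma\to0$.

\begin{lemma}\label{LY}{\bf (Lasota--Yorke)}
For $q\in\{2,\infty\}$ and $n\ge1$,
\begin{gather}
\|\tL_s^nf\|_q\le\kappa^n\|f\|_q\,,\qquad
\|\tL_s^nf-\tL_{it}^nf\|_q\le(\kappa^n-1)\|f\|_q\,,\label{LY0}\\
\|\partial\tL_s^nf\|_q\le
\kappa^n\bigl(2B\|f\|_q+C_0\rho^n\|\partial f\|_q\bigr)\,.\label{LY1}
\end{gather}
\end{lemma}

\begin{proof}
For any functions $a_h$, the Cauchy--Schwarz inequality and \eqref{inv} give
$$
\Bigl\|\sum_{h\in\HH}p_h\,a_h\,u\circ h\Bigr\|_q
\le\sup_I\Bigl(\sum_{h\in\HH}p_h|a_h|^2\Bigr)^{1/2}\|u\|_q\,.
$$
So on $\LL^q(\nu_0)$ the operator $\tL_{it}$ has norm at most $1$, and
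$\tL_s-\tL_{it}$ has norm at most $\kappa-1$. Expanding the $n$th power of
their sum gives \eqref{LY0}. This argument is valid for $t=0$ as well, so that
$\|\tL_\sigma^nu\|_q\le\kappa^n\|u\|_q$.

By \eqref{tail} and \eqref{B}, the series for $\tL_s^nf$ converges absolutely
in the Lipschitz norm. Differentiating it termwise, we get almost everywhere
$$
|(\tL_s^nf)'|\le B(1+|s|)\,\tL_\sigma^n|f|+C_0\rho^n\,\tL_\sigma^n|f'|\,.
$$
Since $1+|s|\le2|t|$, this implies \eqref{LY1}.
\end{proof}

\medskip
{\bf A preparatory lemma on the loss of $\LL^2$ norm}
\smallskip

The next lemma is the only place where {\it UNI} is used. The constant $M$ may
be very large. What matters is that $C_1$ does not depend on $n$.

\begin{lemma}\label{gain}{\bf (The loss controls the norm)}
There is $C_1>0$, and for each $n\ge n_0$ there is $M=M(n)>0$, such that for
all $|t|\ge2$ and all $f$, the function $g=\tL_{it}^nf$ satisfies
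\begin{equation}\label{key}
\|g\|_2^2\le M\bigl(\|f\|_2^2-\|g\|_2^2\bigr)+C_1\rho^n\|\partial f\|_2^2\,.
\end{equation}
\end{lemma}

\begin{proof}
Put $V=\|f\|_2^2-\|g\|_2^2$, and $G_\ell=e^{itR_\ell}g$ for $\ell\in\HH_n$.
At each point, $g$ is the mean of the numbers $e^{-itR_\ell}f\circ\ell$ for the
probability weights $p_\ell$. The formula for their variance reads
$$
\sum_{\ell\in\HH_n}p_\ell\,|f\circ\ell-G_\ell|^2
=\sum_{\ell\in\HH_n}p_\ell\,|f\circ\ell|^2-|g|^2\,.
$$
By \eqref{inv}, the $\nu_0$-integral of the right-hand side is $V$. Let
$h,k\in\HH_n$ be given by {\it UNI}, and let $m=\inf_I\min(p_hf_0,p_kf_0)>0$.
For an interval $J$, write $\|\cdot\|_J$ for the norm of $\LL^2(J,dx)$. Then,
for $\ell\in\{h,k\}$,
\begin{equation}\label{two}
\|f\circ\ell-G_\ell\|_I^2\le V/m\,,\qquad
\|(f\circ\ell)'\|_I^2\le C_0\rho^n\|f'\|_I^2\,,
\end{equation}
where the second bound comes from \eqref{exp} and a change of variables.

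Let $\delta=1/(B|t|)\le1/2$, and let $J$ be one of the two halves of $I$. For
$x\in J$ set $\Delta u(x)=u(x\pm\delta)-u(x)$, with the sign $+$ if
$J=[0,1/2]$ and the sign $-$ if $J=[1/2,1]$. We have
$\|\Delta u\|_J\le2\|u\|_I$. Since
$\Delta u(x)=\pm\int_0^\delta u'(x\pm\tau)\,d\tau$, we also have
$\|\Delta u\|_J\le\delta\|u'\|_I$. Apply the first bound to
$G_\ell-f\circ\ell$ and the second to $f\circ\ell$. By \eqref{two} and
$\delta\le1/|t|$,
\begin{equation}\label{upper}
\|\Delta G_\ell\|_J\le2\sqrt{V/m}+\sqrt{C_0\rho^n}\,\|\partial f\|_I
\qquad(\ell\in\{h,k\})\,.
\end{equation}

Now let $\psi=R_h-R_k$. As $D\le|\psi'|\le2B$, the mean value theorem gives
$D/B\le|t\Delta\psi|\le2$, and therefore
$$
|\Delta e^{it\psi}|=2\sin\bigl(|t\Delta\psi|/2\bigr)\ge D/(2B)\,.
$$
From $G_h=e^{it\psi}G_k$ we get
$$
\Delta G_h(x)=e^{it\psi(x\pm\delta)}\,\Delta G_k(x)
+G_k(x)\,\Delta e^{it\psi}(x)\,.
$$
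Since $|G_k|=|g|$, it follows that
\begin{equation}\label{lower}
\frac D{2B}\,|g|\le|\Delta G_h|+|\Delta G_k|\qquad\text{on }J\,.
\end{equation}
Combine \eqref{lower} with \eqref{upper}, square, and add over the two halves:
$$
\|g\|_I^2\le\frac{64B^2}{D^2}
\Bigl(\frac{4V}m+C_0\rho^n\|\partial f\|_I^2\Bigr)\,.
$$
As $e^{-B}\le f_0\le e^B$, this gives \eqref{key} with
$M=256e^BB^2/(mD^2)$ and $C_1=64C_0e^{2B}B^2/D^2$.
\end{proof}

\medskip
{\bf Contraction of the energy and proof of Theorem \ref{T1}}
\smallskip

We fix the constants in the following order. Put $\eta=1/(128B^2)$. Choose
$N\ge n_0$ with $C_0\rho^N\le1/8$ and $C_1\rho^N\le\eta/4$, and let $M=M(N)$.
Finally choose $0<\sigma_1<\min(1,|\sigma_0|/2)$ so that
$$
\epsilon:=\kappa^N-1\le\frac1{12(M+1)}\qquad\text{for }|\sigma|\le\sigma_1\,.
$$
None of these choices depends on $t$. For $|\sigma|\le\sigma_1$ we have
$\kappa^N\le2$, so \eqref{LY1} gives
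\begin{equation}\label{LYN}
\|\partial\tL_s^Nf\|_q\le4B\|f\|_q+\tfrac14\|\partial f\|_q
\qquad(q\in\{2,\infty\})\,.
\end{equation}
Define the energy of $f$ by
$$
E(f)=(M+1)\|f\|_2^2+\eta\,\|\partial f\|_2^2\,.
$$

\begin{lemma}\label{contr}{\bf (Energy contraction)}
Let $\beta=\sqrt{(M+1/2)/(M+1)}\in(1/2,1)$. Then $E(\tL_s^Nf)\le\beta^2E(f)$
for all $|\sigma|\le\sigma_1$, all $|t|\ge2$ and all $f$.
\end{lemma}

\begin{proof}
Let $g=\tL_{it}^Nf$. Since $\|g\|_2\le\|f\|_2$, the second bound in \eqref{LY0}
gives
$$
\|\tL_s^Nf\|_2^2\le\bigl(\|g\|_2+\epsilon\|f\|_2\bigr)^2
\le\|g\|_2^2+3\epsilon\|f\|_2^2\,.
$$
By \eqref{key}, $(M+1)\|g\|_2^2\le M\|f\|_2^2+\frac\eta4\|\partial f\|_2^2$.
Hence
$$
(M+1)\|\tL_s^Nf\|_2^2\le
\bigl(M+\tfrac14\bigr)\|f\|_2^2+\tfrac\eta4\|\partial f\|_2^2\,.
$$
Squaring \eqref{LYN} gives
$$
\eta\,\|\partial\tL_s^Nf\|_2^2\le
\tfrac14\|f\|_2^2+\tfrac\eta8\|\partial f\|_2^2\,.
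$$
The sum of the two right-hand sides is at most
$(M+\frac12)\|f\|_2^2+\frac\eta2\|\partial f\|_2^2\le\beta^2E(f)$.
\end{proof}

It remains to return to the norm $\|\cdot\|_{1,t}$. This costs a factor $|t|$,
which is the reason for the condition $n\ge A\log|t|$.

\begin{proof}[Proof of Theorem \ref{T1}]
Let $|\sigma|\le\sigma_1$ and $|t|\ge2$. The letter $C$ denotes constants
independent of $s$, $f$, $j$ and $n$. Suppose that $\|f\|_{1,t}\le1$, and put
$u_j=\tL_s^{jN}f$. Lemma~\ref{contr} gives $E(u_j)\le(M+1)\beta^{2j}$, so
$$
\|u_j\|_\infty\le\int_I|u_j|\,dx+\int_I|u_j'|\,dx
\le C\bigl(\|u_j\|_2+|t|\,\|\partial u_j\|_2\bigr)\le C|t|\beta^j\,.
$$
Then \eqref{LYN} with $q=\infty$ gives
$\|\partial u_{j+1}\|_\infty\le C|t|\beta^j+\frac14\|\partial u_j\|_\infty$.
As $\beta>1/2$, induction yields $\|\partial u_j\|_\infty\le C|t|\beta^j$ with
a larger $C$. Thus $\|\tL_s^{jN}\|_{1,t}\le C|t|\beta^j$.

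By Lemma~\ref{LY} we also have $\|\tL_s^n\|_{1,t}\le C\kappa^n$ for all $n$,
and this is bounded for $n<N$. Moreover $L_s^nf=f_0\,\tL_s^n(f/f_0)$, and
multiplication by $f_0^{\pm1}$ is bounded for $\|\cdot\|_{1,t}$, uniformly in
$|t|\ge2$. With $\gamma=\beta^{1/(2N)}$, we conclude that
\begin{equation}\label{final}
\|L_s^n\|_{1,t}\le C\min\bigl(\kappa^n,\ |t|\,\gamma^{2n}\bigr)
\qquad(n\ge0)\,.
\end{equation}
Take $A\ge n_0$ so large that $C|t|^{1+A\log\gamma}\le1$ for all $|t|\ge2$.
If $n\ge A\log|t|$, then $C|t|\gamma^n\le1$, and \eqref{final} gives
$\|L_s^n\|_{1,t}\le\gamma^n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Use \eqref{final} for $n<A\log|t|$ and Theorem~\ref{T1} for the other $n$:
$$
\sum_{n\ge0}\|L_s^n\|_{1,t}\le
C(1+A\log|t|)\,|t|^{A\log\kappa}+\frac1{1-\gamma}\,.
$$
For small $|\sigma|$ we have $A\log\kappa\le\alpha/2$, and the right-hand side
is then at most $|t|^\alpha$ for large $|t|$.
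\end{proof}

\end{document}
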